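\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Primary submodules and Noetherian operators]{Primary submodules and Noetherian operators:\\ a linear algebra approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the representation theorem of Chen and Cid-Ruiz, which describes primary submodules over a polynomial ring by punctual Quot schemes and by differential operators.
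The tools are the Jordan decomposition of a linear map and Taylor's formula; no duality theory is needed.
The Noetherian operators appear as the rows of one matrix, built from the exponential of commuting nilpotent matrices.
\end{abstract}

\maketitle

\section{Introduction}

By the Lasker--Noether theorem, many questions about submodules of a finitely generated module over a Noetherian ring reduce to the primary case.
Over a polynomial ring, a primary submodule can in turn be specified by its prime ideal and finitely many differential conditions.
This paper derives that description from elementary linear algebra.

Let $R=\kk[x_1,\ldots,x_n]$, where $\kk$ is a field of characteristic zero.
Our goal is a simple proof of the representation theorem of Chen and Cid-Ruiz \cite[Theorem 3.2]{CC}, restated below as Theorem~\ref{thm_main}.
It classifies the primary submodules of $R^r$ by \emph{punctual Quot schemes} and by spaces of \emph{differential operators}.
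We prove it in full, with the same bijections, together with its extension to finitely generated modules (Corollary~\ref{cor_main}).

The subject begins with Macaulay's inverse systems and the work of Gr\"obner \cite{Gr}, which cover ideals primary to a rational point.
Arbitrary primary submodules were first treated in connection with the Fundamental Principle of Ehrenpreis \cite{Eh} and Palamodov \cite{Pa}.
Algebraic accounts followed in \cite{Br}, \cite{Ob}, \cite{No} and \cite{Ci}.
The representation theorem for ideals is due to Cid-Ruiz, Homs and Sturmfels \cite[Theorem 2.1]{CHS}, and a parallel treatment by local dual spaces is in \cite{CHKL}.

Let $U\subseteq R^r$ be $\pp$-primary, and let $D_n=R\langle\partial_{x_1},\ldots,\partial_{x_n}\rangle$ be the Weyl algebra.
A row vector $\delta\in (D_n)^r$ sends a column vector $w\in R^r$ to a polynomial $\delta(w)$.
One calls $\delta_1,\ldots,\delta_m\in(D_n)^r$ \emph{Noetherian operators} for $U$ if
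\begin{equation}\label{eq_noeth}
U=\{w\in R^r\mid \delta_1(w),\ldots,\delta_m(w)\in\pp\}.
\end{equation}

The idea of the proof is as follows.
After localization, $R^r/U$ is a finite-dimensional vector space on which the variables act as commuting linear maps.
Their semisimple parts make it a vector space over the residue field $\FF$ of $\pp$.
Their nilpotent parts are then matrices $N_1,\ldots,N_c$ over $\FF$, and the $r$ generators are the columns of a matrix $C$.
These data are the point of the Quot scheme, and the Noetherian operators are the rows of
\[
P=\exp(z_1N_1+\cdots+z_cN_c)\,C,
\]
with $z_i$ read as $\partial_{x_i}$.
Every finite-dimensional space of polynomial vectors that is closed under differentiation arises in this way, since a basis of it solves a linear system $\partial P/\partial z_i=N_iP$.

\begin{example}
Let $R=\mathbb{Q}[x_1,x_2]$, $g=x_1^2-x_2$, $\pp=(g)$ and
\[
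U=\operatorname{image}_R\begin{bmatrix} g&0\\ -1&g\end{bmatrix}\subseteq R^2 .
\]
Then $R^2/U\cong R/(g^2)$, with generators $1$ and $g$.
On $\mathbb{Q}(x_2)[x_1]/(g^2)$, multiplication by $x_1$ has Jordan decomposition $s+\nu$ with $\nu=x_1g/(2x_2)$, because $\nu^2=0$ and $(x_1-\nu)^2=x_2$.
The element $u_1$ of $\FF=\mathbb{Q}(x_2)[u_1]/(u_1^2-x_2)$ acts as $s$.
In the $\FF$-basis $1,g$ we find
\[
N_1=\begin{bmatrix}0&0\\ 1/(2u_1)&0\end{bmatrix},\qquad
C=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
P=\begin{bmatrix}1&0\\ z_1/(2u_1)&1\end{bmatrix}.
\]
Clearing the denominator gives the Noetherian operators $(1,0)$ and $(\partial_{x_1},2x_1)$.
\end{example}

For comparison, the proof in \cite{CC}, which follows \cite{CHS}, has three main inputs:
\begin{enumerate}
\item an isomorphism between truncations of $R_\pp$ and of a power series ring \cite[Proposition 1]{CHS};
\item Matlis duality, with the description of the injective hull by inverse polynomials;
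\item modules of principal parts, with the results \cite[Lemma 3.14]{Ci} and \cite[Proposition 3]{CHS} on solution spaces.
\end{enumerate}
A chain of adjunctions then shows that (2) and (3) produce the same operators.
The route of \cite[\S 3]{CHKL} treats ideals; it extends the ground field and quotes a duality theorem of Marinari, M\"oller and Mora \cite{MMM}.
We use none of these results.
The Jordan decomposition of a single linear map, whose short proof is included, takes the place of (1).
One application of Taylor's formula replaces (2) and another replaces (3).
Both produce the matrix $P$, so there is no compatibility left to check.

The separate ingredients are classical.
The action of $\FF$ by semisimple parts is a concrete form of Cohen's coefficient field, and the substitution $x_i\mapsto u_i+y_i$ and the map $\Omega$ below are those of \cite{CHS,CC}.
Describing Quot schemes by commuting matrices is the ADHM construction; see \cite{Na}, \cite{Ba} and \cite[\S 3]{JS}.
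For ideals at a rational point, the passage from nilpotent matrices to spaces of polynomials by the exponential is part of the Hassett--Tschinkel correspondence \cite[\S 2.4]{HT} (see also \cite{AZ}), and dual bases are read off from multiplication matrices in \cite{HMS}.
Our contribution is the observation that the Jordan decomposition makes this matrix description available for every prime and every rank, and that the whole theorem then follows.
We are not aware of an earlier proof along these lines.

The paper is organized as follows.
Section~\ref{sec_main} states and proves the theorem and its corollary.
Section~\ref{sec_examples} applies the construction to two examples from the literature.

\section{The representation theorem}\label{sec_main}

We first fix notation and state the results.
The proofs occupy the four subsections that follow.

\begin{setup}\label{setup}
The notation below is in force from now on.
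\begin{itemize}
\item $\kk$ is a field of characteristic zero, $R=\kk[x_1,\ldots,x_n]$, and $r\ge0$ and $m\ge1$ are integers.

\item $\pp\subseteq R$ is a prime of codimension $c$ with residue field $\FF=R_\pp/\pp R_\pp$.
A bar denotes the class in $\FF$, and $u_i=\overline{x_i}$.
The \emph{multiplicity} of a $\pp$-primary submodule $U\subseteq R^r$ is the length of $R^r_\pp/U_\pp$ over $R_\pp$.

\item The variables are numbered so that $u_{c+1},\ldots,u_n$ is a transcendence basis of $\FF$ over $\kk$.
Put $\LL=\kk(x_{c+1},\ldots,x_n)$ and $S=\LL[x_1,\ldots,x_c]$.
Then $\FF=\LL[u_1,\ldots,u_c]=S/\pp S$ is a finite extension of $\LL$.

\item $B=\FF[[y_1,\ldots,y_c]]$ has maximal ideal $\nn$.
The $\FF$-points of the \emph{punctual Quot scheme} $\operatorname{Quot}^m(B^r)$ are the $B$-submodules $V\subseteq B^r$ with $\dim_\FF B^r/V=m$.

\item $\eta:S\to B$ is the $\LL$-algebra map with $\eta(x_i)=u_i+y_i$ for $i\le c$, and $\gamma:R^r\to B^r$ applies $\eta$ to each entry.
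Multi-indices $\alpha$ range over $\mathbb{N}^c$.

\item $D_{n,c}=R\langle\partial_{x_1},\ldots,\partial_{x_c}\rangle$.
The \emph{Weyl--Noether module} $\FF\otimes_R(D_{n,c})^r$ is an $R$-bimodule: $R$ acts on the left through $\FF$, and on the right by multiplication in $D_{n,c}$.
Sending $z^\alpha$ to $1\otimes\partial_x^\alpha$ in each entry defines an isomorphism of $\FF$-vector spaces
\[
\Omega:\FF[z_1,\ldots,z_c]^r\longrightarrow\FF\otimes_R(D_{n,c})^r .
\]

\item A \emph{lift} of $\varepsilon\in\FF\otimes_R(D_{n,c})^r$ is an operator $\delta\in(D_{n,c})^r$ with $1\otimes\delta=a\varepsilon$ for some nonzero $a\in\FF$.
Lifts exist by clearing denominators, as in \cite[\S 2]{CHS}.
(The scalar $a$ is needed because $R\to\FF$ is onto only when $\pp$ is maximal.)
\end{itemize}
\end{setup}

\begin{theorem}[{Chen and Cid-Ruiz \cite[Theorem 3.2]{CC}}]\label{thm_main}
There are bijections between the following sets:
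\begin{enumerate}
\item[(a)] the $\pp$-primary submodules $U\subseteq R^r$ of multiplicity $m$;
\item[(b)] the $\FF$-points $V$ of $\operatorname{Quot}^m(B^r)$;
\item[(c)] the $\FF$-subspaces $W\subseteq\FF[z_1,\ldots,z_c]^r$ of dimension $m$ that are closed under differentiation;
\item[(d)] the $\FF$-subspaces $\mathcal{E}\subseteq\FF\otimes_R(D_{n,c})^r$ of dimension $m$ that are $R$-subbimodules.
\end{enumerate}
If $\mathcal{E}$ corresponds to $U$, then any lifts $\delta_1,\ldots,\delta_m\in(D_{n,c})^r$ of any basis of $\mathcal{E}$ are Noetherian operators for $U$.
\end{theorem}

The bijection (a) $\leftrightarrow$ (b) is Proposition~\ref{prop_ab}, the bijection (b) $\leftrightarrow$ (c) is Proposition~\ref{prop_bc}, and the proof is completed in \S\ref{sub_proof}.
Remark~\ref{rem_same} then confirms that the bijections are given by the formulas of \cite{CC}:
\begin{equation}\label{eq_maps}
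U=\gamma^{-1}(V),\qquad V=B\gamma(U)+\nn^mB^r=W^\perp,\qquad W=V^\perp,\qquad \mathcal{E}=\Omega(W).
\end{equation}
Here $\perp$ denotes the annihilator under the pairing $v\cdot p=\sum_{j=1}^r v_j(\partial_{z_1},\ldots,\partial_{z_c})\,p_j$ of $v\in B^r$ with $p\in\FF[z_1,\ldots,z_c]^r$.

The version for an arbitrary finitely generated module $R^r/K$ is a formal consequence.

\begin{corollary}[{\cite[Corollary 3.3]{CC}}]\label{cor_main}
Let $K\subseteq R^r$ be a submodule, and put $V'=B\gamma(K)+\nn^mB^r$ and $W'=(V')^\perp$.
The $\pp$-primary submodules $U/K$ of $R^r/K$ of multiplicity $m$ correspond bijectively to the objects in \textup{(b)}, \textup{(c)} and \textup{(d)} that satisfy $V\supseteq V'$, $W\subseteq W'$ and $\mathcal{E}\subseteq\Omega(W')$, respectively.
Any basis of $\mathcal{E}$ lifts to Noetherian operators for $U$.
\end{corollary}

\subsection{A brief recap on the Jordan decomposition}

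An endomorphism of a finite-dimensional $\LL$-vector space is \emph{semisimple} if it is diagonalizable over the algebraic closure $\LL^{\mathrm{alg}}$.
Commuting semisimple endomorphisms can be diagonalized simultaneously, so every polynomial in them is semisimple.
An endomorphism that is both semisimple and nilpotent is zero.
We recall the following textbook lemma with its usual proof.

\begin{lemma}[Jordan--Chevalley]\label{lem_jordan}
An endomorphism $T$ of a finite-dimensional $\LL$-vector space has a unique expression $T=s+\nu$ with $s$ semisimple, $\nu$ nilpotent and $s\nu=\nu s$.
Both $s$ and $\nu$ lie in $\LL[T]$.
\end{lemma}

\begin{proof}
Factor the characteristic polynomial of $T$ over $\LL^{\mathrm{alg}}$ as $\chi=\prod_a(t-a)^{d_a}$.
By the Chinese remainder theorem, there is a unique polynomial $q$ of degree less than $\deg\chi$ with $q\equiv a \pmod{(t-a)^{d_a}}$ for every root $a$.
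The Galois group of $\LL^{\mathrm{alg}}/\LL$ permutes these congruences, so it fixes $q$, and thus $q\in\LL[t]$.
The map $s=q(T)$ acts as $a$ on the generalized $a$-eigenspace of $T$.
Hence $s$ is semisimple and $\nu=T-s$ is nilpotent.
If $T=s'+\nu'$ is another such expression, then $s'$ and $\nu'$ commute with $T$, and so with $s$ and $\nu$.
Then $s-s'=\nu'-\nu$ is semisimple and nilpotent, hence zero.
\end{proof}

\subsection{Primary submodules and punctual Quot schemes}

The key point is that $x_i=u_i+y_i$ is a Jordan decomposition.
In the next lemma, all module structures extend the given action of $\LL$.

\begin{lemma}\label{lem_key}
Let $M$ be a finite-dimensional $\LL$-vector space.
Restriction of scalars along $\eta$ is a bijection from the $B$-module structures on $M$ to the $S$-module structures on $M$ that are annihilated by a power of $\pp$.
Corresponding structures have the same submodules.
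\end{lemma}

\begin{proof}
A $B$-module of length $\ell$ is annihilated by $\nn^\ell$.
So a $B$-module structure on $M$ amounts to an action of $\FF$ together with commuting nilpotent $\FF$-linear maps $y_1,\ldots,y_c$.
Its restriction to $S$ is annihilated by a power of $\pp$, because $\eta(\pp)\subseteq\nn$.
Multiplication by $u_i$ is semisimple, since the minimal polynomial of $u_i$ over $\LL$ has distinct roots.
Thus $x_i=u_i+y_i$ is the Jordan decomposition of $x_i$ on $M$.
By Lemma~\ref{lem_jordan}, the maps $u_i$ and $y_i$ are determined by the map $x_i$ and are polynomials in it.
As $\FF=\LL[u_1,\ldots,u_c]$, restriction is injective, and $S$ and $B$ have the same image in $\operatorname{End}_\LL(M)$.
In particular, the submodules are the same.

Conversely, take an $S$-module structure annihilated by a power of $\pp$, and let $A\subseteq\operatorname{End}_\LL(M)$ be the image of $S$.
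Write the Jordan decompositions as $x_i=s_i+\nu_i$, with $s_i$ and $\nu_i$ in the commutative ring $A$.
Let $f\in\pp S$.
The map $f(s_1,\ldots,s_c)$ is semisimple.
It is also nilpotent, because it is congruent to the nilpotent map $f(x_1,\ldots,x_c)$ modulo the nilradical of $A$.
So it is zero, and $u_i\mapsto s_i$ defines an action of $\FF=S/\pp S$ on $M$.
Letting $y_i$ act as $\nu_i$ gives a $B$-module structure that restricts to the given one.
\end{proof}

\begin{proposition}\label{prop_ab}
The map $V\mapsto\gamma^{-1}(V)$ is a bijection from \textup{(b)} to \textup{(a)}.
\end{proposition}

\begin{proof}
The ring $S$ is the localization of $R$ at a set disjoint from $\pp$.
So $U\mapsto SU$ is a bijection from the $\pp$-primary submodules of $R^r$ to the $\pp S$-primary submodules of $S^r$, and $U=SU\cap R^r$.
Since $\pp S$ is maximal, the latter are the proper submodules whose quotient $M$ is annihilated by a power of $\pp$.
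Such an $M$ is finite-dimensional over $\LL$ and equals its localization $R^r_\pp/U_\pp$, so its length is the multiplicity of $U$.

To give a submodule of a free module of rank $r$ is to give the quotient with its $r$ ordered generators, up to isomorphism.
Thus (a) and (b) are both sets of isomorphism classes of modules $M$ of length $m$ with generators $b_1,\ldots,b_r$.
In (a) these are $S$-modules annihilated by a power of $\pp$, and in (b) they are $B$-modules.
Lemma~\ref{lem_key} identifies the two kinds of module.
Lengths and generating sets agree because submodules do.
Isomorphisms agree because the $B$-structure is determined by the $S$-structure.
Finally, $w\in R^r$ is a relation among the $b_j$ if and only if $\gamma(w)$ is one, which says that $U=\gamma^{-1}(V)$.
\end{proof}

\subsection{Commuting matrices and their exponentials}

Consider pairs $(N,C)$, where $N=(N_1,\ldots,N_c)$ is a tuple of commuting nilpotent $m\times m$ matrices over $\FF$ and $C$ is an $m\times r$ matrix over $\FF$.
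Letting $y_i$ act on $\FF^m$ as $N_i$, we obtain a $B$-linear map
\begin{equation}\label{eq_pi}
\pi:B^r\to\FF^m,\qquad \sum_\alpha y^\alpha v_\alpha\longmapsto\sum_\alpha N^\alpha Cv_\alpha\qquad(v_\alpha\in\FF^r).
\end{equation}
The pair is \emph{stable} if $\pi$ is onto, that is, if the columns of the matrices $N^\alpha C$ span $\FF^m$.
A stable pair is the same thing as a point $V=\ker\pi$ of (b) with an ordered $\FF$-basis of $B^r/V$.
A change of basis $G\in\operatorname{GL}_m(\FF)$ replaces $N_i$ by $GN_iG^{-1}$ and $C$ by $GC$.
To each pair we attach the $m\times r$ polynomial matrix
\begin{equation}\label{eq_P}
P=\exp(z_1N_1+\cdots+z_cN_c)\,C=\sum_\alpha\frac{N^\alpha C}{\alpha!}\,z^\alpha .
\end{equation}

\begin{proposition}\label{prop_bc}
Taking the rows of $P$ is a bijection from stable pairs to ordered bases of subspaces in \textup{(c)}.
It induces a bijection $V\mapsto W$ from \textup{(b)} to \textup{(c)}, where $W$ is the $\FF$-span of the rows of $P$.
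\end{proposition}

\begin{proof}
A row vector $\lambda\in\FF^m$ satisfies $\lambda P=0$ exactly when $\lambda N^\alpha C=0$ for all $\alpha$.
So the rows of $P$ are linearly independent over $\FF$ if and only if the pair is stable.
Their span is closed under differentiation, because
\begin{equation}\label{eq_ode}
\partial_{z_i}P=N_iP\quad(1\le i\le c),\qquad P(0)=C.
\end{equation}

Conversely, let the rows of a matrix $P$ be a basis of a subspace in (c).
Then there are unique matrices $N_i$ and $C$ over $\FF$ that satisfy \eqref{eq_ode}.
We have $N_iN_jP=\partial_{z_i}\partial_{z_j}P=N_jN_iP$, so the $N_i$ commute, by the independence of the rows.
Likewise they are nilpotent, since $N^\alpha P=\partial_z^\alpha P$ vanishes for large $|\alpha|$.
Now $(\partial_z^\alpha P)(0)=N^\alpha C$, and Taylor's formula gives \eqref{eq_P}.
Thus $P$ comes from a unique pair, which is stable.

A change of basis $G$ replaces $P$ by $GP$.
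Passing to $\operatorname{GL}_m(\FF)$-orbits gives the second assertion.
\end{proof}

\subsection{The proof of the theorem}\label{sub_proof}

It remains to read the rows of $P$ as differential operators.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Propositions~\ref{prop_ab} and~\ref{prop_bc} give the bijections (a) $\leftrightarrow$ (b) $\leftrightarrow$ (c).
For $p\in\FF[z_1,\ldots,z_c]^r$, the relation $\partial_{x_i}^kx_i=x_i\partial_{x_i}^k+k\partial_{x_i}^{k-1}$ yields
\[
\Omega(p)\,x_i=\Omega(u_ip+\partial_{z_i}p)\quad(i\le c),\qquad \Omega(p)\,x_i=\Omega(u_ip)\quad(i>c).
\]
Every $\FF$-subspace is closed under the left action of $R$.
Hence an $\FF$-subspace $W$ is closed under differentiation if and only if $\mathcal{E}=\Omega(W)$ is an $R$-subbimodule.
This is the bijection (c) $\leftrightarrow$ (d).

Let $U$, $V$, $W$ and $\mathcal{E}$ correspond to each other, and choose any basis of $\mathcal{E}$.
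By Proposition~\ref{prop_bc}, this basis is $\Omega(P_1),\ldots,\Omega(P_m)$, where $P_1,\ldots,P_m$ are the rows of \eqref{eq_P} for a stable pair with $\ker\pi=V$.
For $w\in R^r$, Taylor's formula reads $\gamma(w)=\sum_\alpha y^\alpha\,\overline{\partial_x^\alpha w}/\alpha!$, and therefore
\[
\pi(\gamma(w))=\sum_\alpha\frac{N^\alpha C}{\alpha!}\,\overline{\partial_x^\alpha w}.
\]
Compare this with \eqref{eq_P}: if $\delta_k$ is a lift of $\Omega(P_k)$, then the $k$-th entry of the right side is $\overline{\delta_k(w)}$, up to a nonzero scalar.
Since $U=\gamma^{-1}(V)=\ker(\pi\circ\gamma)$, the equality \eqref{eq_noeth} follows.
\end{proof}

\begin{remark}\label{rem_same}
We check the remaining formulas in \eqref{eq_maps}.
For $v=\sum_\alpha y^\alpha v_\alpha\in B^r$, the column vector with entries $v\cdot P_k$ is
\[
\sum_\alpha(\partial_z^\alpha P)\,v_\alpha=\exp(z_1N_1+\cdots+z_cN_c)\,\pi(v).
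\]
The exponential is invertible, so $W^\perp=V$.

Since $V\supseteq\nn^mB^r$, the space $V^\perp$ is finite-dimensional.
It contains $W$, is closed under differentiation, and satisfies $V\subseteq(V^\perp)^\perp\subseteq W^\perp=V$.
So $V^\perp$ also corresponds to $V$, and hence $V^\perp=W$.
Similarly, $V_0=B\gamma(U)+\nn^mB^r$ lies in $V$, has finite colength, and satisfies $U\subseteq\gamma^{-1}(V_0)\subseteq\gamma^{-1}(V)=U$.
So $V_0$ also corresponds to $U$, and hence $V_0=V$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The submodules in question are the quotients $U/K$ with $U$ in (a) and $U\supseteq K$.
As $U=\gamma^{-1}(V)$ and $V\supseteq\nn^mB^r$, the condition $U\supseteq K$ is equivalent to $V\supseteq V'$.
As $V=W^\perp$, this is equivalent to $W\subseteq W'$, and hence to $\mathcal{E}\subseteq\Omega(W')$.
Now apply Theorem~\ref{thm_main}.
\end{proof}

\section{Examples}\label{sec_examples}

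We close by recovering two known sets of Noetherian operators from \eqref{eq_P}.
In both cases $\FF=\LL$, so the nilpotent part of $x_i$ is simply $y_i=x_i-u_i$.
We write $E_{ij}$ for the matrix units.

\begin{example}[{Palamodov \cite{Pa}}]
The ideal $U=(x_1^2,\,x_2^2,\,x_1-x_2x_3)\subseteq\kk[x_1,x_2,x_3]$ is primary to $\pp=(x_1,x_2)$.
The quotient $S/SU$ has basis $1,x_2$ over $\FF=\kk(x_3)$.
In this basis $N_1=x_3E_{21}$ and $N_2=E_{21}$, and $C$ is the first unit vector.
The entries of $P$ are $1$ and $x_3z_1+z_2$, so $1$ and $x_3\partial_{x_1}+\partial_{x_2}$ are Noetherian operators for $U$.
\end{example}

\begin{example}[{\cite[Example 1.1]{CC}}]
Let $R=\mathbb{Q}[x_1,\ldots,x_4]$ and $\pp=(y_1,y_2)$, where $y_1=x_1-x_3$ and $y_2=x_2-x_4$.
Consider the $\pp$-primary submodule
\[
U=\operatorname{image}_R\begin{bmatrix} y_1&0&y_2&0\\ -y_2&y_1&x_3y_2&y_2^2\end{bmatrix}\subseteq R^2
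\]
of multiplicity $3$.
If $b_1,b_2$ are the generators of $S^2/SU$, then $b_1,\,b_2,\,y_2b_2$ is a basis over $\FF=\mathbb{Q}(x_3,x_4)$.
The columns above give $N_1=E_{31}$ and $N_2=E_{32}-x_3E_{31}$, and so
\[
P=(I+z_1N_1+z_2N_2)\begin{bmatrix}1&0\\0&1\\0&0\end{bmatrix}
=\begin{bmatrix}1&0\\0&1\\ z_1-x_3z_2&z_2\end{bmatrix}.
\]
We obtain the Noetherian operators $(1,0)$, $(0,1)$ and $(\partial_{x_1}-x_3\partial_{x_2},\,\partial_{x_2})$.
Their coefficients agree modulo $\pp$ with those found by Chen and Cid-Ruiz.
\end{example}

\begin{thebibliography}{99}

\bibitem{AZ} I.~Arzhantsev and Y.~Zaitseva, \emph{Equivariant completions of affine spaces}, arXiv:2008.09828.

\bibitem{Ba} V.~Baranovsky, \emph{Moduli of sheaves on surfaces and action of the oscillator algebra}, J. Differential Geom. \textbf{55} (2000), 193--227.

\bibitem{Br} G.~Brumfiel, \emph{Differential operators and primary ideals}, J. Algebra \textbf{51} (1978), 375--398.

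\bibitem{CC} J.~Chen and Y.~Cid-Ruiz, \emph{Primary decomposition of modules: a computational differential approach}, arXiv:2104.03385.

\bibitem{CHKL} J.~Chen, M.~H\"ark\"onen, R.~Krone and A.~Leykin, \emph{Noetherian operators and primary decomposition}, arXiv:2006.13881.

\bibitem{Ci} Y.~Cid-Ruiz, \emph{Noetherian operators, primary submodules and symbolic powers}, arXiv:1909.07253.

\bibitem{CHS} Y.~Cid-Ruiz, R.~Homs and B.~Sturmfels, \emph{Primary ideals and their differential equations}, Found. Comput. Math. \textbf{21} (2021), 1363--1399; arXiv:2001.04700.

\bibitem{Eh} L.~Ehrenpreis, \emph{Fourier analysis in several complex variables}, Wiley-Interscience, 1970.

\bibitem{Gr} W.~Gr\"obner, \emph{\"Uber eine neue idealtheoretische Grundlegung der algebraischen Geometrie}, Math. Ann. \textbf{115} (1938), 333--358.

\bibitem{HT} B.~Hassett and Y.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb{G}_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

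\bibitem{HMS} J.~D.~Hauenstein, B.~Mourrain and A.~Szanto, \emph{On deflation and multiplicity structure}, arXiv:1601.00611.

\bibitem{JS} J.~Jelisiejew and K.~\v{S}ivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, arXiv:2106.13137.

\bibitem{MMM} M.~G.~Marinari, H.~M.~M\"oller and T.~Mora, \emph{Gr\"obner bases of ideals defined by functionals with an application to ideals of projective points}, Appl. Algebra Engrg. Comm. Comput. \textbf{4} (1993), 103--145.

\bibitem{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{No} I.~Nonkan\'e, \emph{The Weyl algebra and Noetherian operators}, Afr. Diaspora J. Math. \textbf{16} (2013), 59--69.

\bibitem{Ob} U.~Oberst, \emph{The construction of Noetherian operators}, J. Algebra \textbf{222} (1999), 595--620.

\bibitem{Pa} V.~P.~Palamodov, \emph{Linear differential operators with constant coefficients}, Springer, 1970.

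\end{thebibliography}

\end{document}
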